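# THE FONTAINE-MAZUR CONJECTURE BEYOND CYCLIC EXTENSIONS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Boston's theorem on unramified uniform and self-similar pro-$p$ extensions concerns cyclic extensions of a field with class number prime to $p$. We extend it to noncyclic Galois extensions of totally real fields, under hypotheses on the subfields fixed by complex conjugation. In particular, it holds for every imaginary biquadratic field and every odd $p$.

## 0. Introduction.

Golod and Shafarevich [8] showed that the $p$-class tower of a number field can be infinite. Fontaine and Mazur [7] predict that no infinite Galois subextension of such a tower is $p$-adic analytic. Taken over all number fields, this amounts to the following statement.

**Conjecture.** (Fontaine, Mazur) No nontrivial uniform pro-$p$ group is the Galois group of an everywhere unramified extension of a number field.

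Boston [4], [5] proved this for extensions $L/K$ that are Galois over a subfield $F$, where $K/F$ is cyclic of degree $n$ prime to $p$ and $p\nmid h(F)$. The main theorem of [5] treats the larger class of self-similar groups, subject to a hypothesis $H(G,n)$ on fixed-point-free automorphisms. Wingberg [19] studied powerful class tower groups of CM fields, and Hajir and Maire [9] allowed tame ramification. Both papers use the action of a cyclic group. See [2] for a survey.

Cyclicity is essential to Boston's method. The Klein four-group of diagonal matrices fixes no nontrivial element of the nonsolvable uniform group $\ker(SO_3(\mathbf Z_p)\to SO_3(\mathbf F_p))$, so the argument fails already for biquadratic fields. Abdellatif and Pisolkar [1] have treated one such field, $\mathbf Q(\sqrt{-26},\sqrt{229})$, with $p=3$.

In this paper we allow noncyclic Galois groups. Suppose, for example, that $K$ is a CM field, Galois over $\mathbf Q$ of degree prime to $p$, with maximal real subfield $K^+$. We obtain Boston's conclusion for uniform groups whenever $K^+$ is cyclic. We obtain it for all self-similar groups, whatever the Galois group of $K$, whenever the class group of $K^+$ has $p$-rank at most 2.

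The proof shows that if complex conjugation has a small centralizer, then a counterexample produces a totally odd two-dimensional Galois representation with infinite image. This is so even if the original group is not assumed linear. Such a representation is excluded by work of Allen and Calegari [3], which rests on that of Pilloni and Stroh [14].

Section 1 gives the statement, Section 2 the group theory, and Section 3 the arithmetic. Section 4 contains a case in which $p$ may divide the degree, and says what remains open.

## 1. The Main Theorem.

Throughout, $p$ is an odd prime. Subgroups of profinite groups are closed and homomorphisms are continuous. A *local field* is a finite extension of $\mathbf Q_p$ or of $\mathbf F_p((T))$.

For a number field $M$, let $G_M$ be its absolute Galois group and put $A(M)=\mathrm{Cl}(M)\otimes\mathbf F_p$. If $M/M_0$ is Galois of degree prime to $p$, then
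$$A(M)^{\mathrm{Gal}(M/M_0)}\cong A(M_0).\tag{1}$$

**Definition.** (Boston [5]) A nontrivial pro-$p$ group $G$ is *self-similar* if it has a chain $G=G_1\geq G_2\geq\cdots$ of open characteristic subgroups, with trivial intersection, whose factors are abelian and are all isomorphic as $\mathrm{Aut}(G)$-modules.

Self-similar groups are infinite. Uniform groups, which we take to be nontrivial, are self-similar.

**Definition.** Let $M/F$ be Galois of degree prime to $p$. We write $\nu(M/F)$ for the sum of the dimensions of the *distinct* irreducible constituents of the $\mathrm{Gal}(M/F)$-module $A(M)\otimes\overline{\mathbf F}_p$.

Thus $\nu(M/F)\leq\dim A(M)$. If $p\nmid h(F)$, then also $\nu(M/F)\leq[M:F]-1$.

**Theorem 1.** Let $F$ be a totally real field with $p\nmid h(F)$, and let $K/F$ be a Galois extension of degree prime to $p$. Assume that $F=\mathbf Q$ or that $[K\cap F(\zeta_p):F]$ is odd. Let $L/K$ be an everywhere unramified pro-$p$ extension, Galois over $F$, and put $G=\mathrm{Gal}(L/K)$.

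(a) If $K$ is a CM field and $\nu(K^+/F)\leq2$, then $G$ is not self-similar.

(b) If $K$ is a CM field and $K^+/F$ is cyclic, then $G$ is not a self-similar group of finite rank. In particular, it is not uniform.

(c) If $\dim A(K^{\langle c\rangle})\leq2$ for every complex conjugation $c\in\mathrm{Gal}(K/F)$, then $G$ is not uniform.

*Remarks.* (i) Parts (a) and (c) do not restrict the structure of $\mathrm{Gal}(K/F)$. No hypothesis like $H(G,n)$ is made. The theorem of [5], applied to $K/K^{\langle c\rangle}$, gives these parts with $0$ in place of $2$.

(ii) The condition involving $\zeta_p$ holds whenever $p$ is unramified in $K/\mathbf Q$.

Put $\Gamma=\mathrm{Gal}(L/F)$. By the Schur-Zassenhaus theorem, $\Gamma=G\rtimes\Delta$ with $\Delta\cong\mathrm{Gal}(K/F)$. By class field theory, $G$ is finitely generated and *FAb*, meaning that each open subgroup has finite abelianization. Hence no open subgroup has an infinite solvable quotient.

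We shall deduce Theorem 1 from the following result, which is proved in Section 3.

**Theorem 2.** Let $F,K,L,G$ be as in the first paragraph of Theorem 1. Suppose that $C_G(c)$ is solvable for every complex conjugation $c\in\Gamma$. Suppose also that one of these centralizers is nilpotent, or that $G$ has finite rank. Then $G$ is not self-similar.

Let $\Delta$ act on a pro-$p$ group $Q$. We say that an irreducible $\overline{\mathbf F}_p[\Delta]$-module *occurs* in $Q$ if it is a constituent of $Y\otimes\overline{\mathbf F}_p$ for some finite, elementary abelian, $\Delta$-invariant section $Y$ of $Q$.

**Lemma 1.** If $G$ is self-similar, then every module occurring in $G$ occurs in $A(K)$. In particular, the trivial module does not occur in $G$, and $C_G(\Delta)=1$.

*Proof.* A finite section of $G$ is a section of some $G/G_i$. Its $\Delta$-composition factors are therefore among those of the groups $G_j/G_{j+1}\cong G/G_2$. The last group is a quotient of the $p$-class group $C$ of $K$, and each $p^jC/p^{j+1}C$ is a quotient of $A(K)$. The second assertion follows from (1). ∎

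**Lemma 2.** Let a finite group of order prime to $p$ act on a pro-$p$ group $Q$. Suppose that the distinct irreducible modules occurring in $Q$ are nontrivial and have dimensions adding up to at most 2. Then $Q$ is nilpotent of class at most 2.

*Proof.* We may take $Q$ finite. It suffices to show that all triple brackets vanish in the Lie algebra $\bigoplus_i(\gamma_i(Q)/\gamma_{i+1}(Q))\otimes\overline{\mathbf F}_p$.

Suppose first that only characters occur. If eigenvectors with characters $\alpha,\beta$ have nonzero bracket, then $\alpha\beta$ occurs and differs from both $\alpha$ and $\beta$. This forces $\alpha=\beta$. So if $[[x,y],z]\neq0$ for eigenvectors $x,y,z$, their characters are $\alpha,\alpha,\alpha^2$. But $\alpha^2\neq\alpha$, so $z$ commutes with $x$ and $y$, a contradiction.

Otherwise a single two-dimensional module $W$ occurs. If $W$ is induced from a subgroup of index 2, apply the first case to that subgroup. If not, $\mathrm{Sym}^2W$ is irreducible. Then $W$ is not a constituent of $W\otimes W$, and the Lie algebra is abelian. ∎

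*Proof of Theorem 1.* Suppose that $G$ is self-similar and $K$ is CM. Complex conjugation is a central element $c$ of $\Delta$, and every complex conjugation in $\Gamma$ is conjugate to $c$ by Sylow's theorem. The group $\Delta/\langle c\rangle=\mathrm{Gal}(K^+/F)$ acts on $H=C_G(c)$. By Lemma 1 and (1), the modules occurring in $H$ are nontrivial and occur in $A(K^+)$.

In case (a), $H$ is nilpotent by Lemma 2.

In case (b), a generator of $\mathrm{Gal}(K^+/F)$ fixes no nonzero vector in the Lie algebra of the analytic group $H$. A Lie algebra with a fixed-point-free automorphism of finite order is solvable [10]. So $H$ has an open solvable subgroup and, being pro-$p$, is solvable.

In case (c), let $G$ be uniform and let $c\in\Gamma$ be any complex conjugation. It acts linearly on the $\mathbf Z_p$-Lie lattice of $G$ [6, Ch. 4], whence
$$\dim C_G(c)=\dim(G/G^p)^{c}\leq\dim A(K^{\langle c\rangle}).\tag{2}$$
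Lie algebras of dimension at most 2 are solvable, so $C_G(c)$ is solvable.

In each case we contradict Theorem 2. ∎

*Examples.* Here $F=\mathbf Q$, and $L/K$ is an unramified pro-$p$ extension with $L$ Galois over $\mathbf Q$.

(1) If $K$ is any imaginary biquadratic field, then $\nu(K^+/\mathbf Q)\leq1$, so $\mathrm{Gal}(L/K)$ is not self-similar. The theorem of [5] applies only when one of the three quadratic subfields has class number prime to $p$.

(2) If $K$ is the compositum of an imaginary quadratic field and a cyclic field, and $p\nmid[K:\mathbf Q]$, then $\mathrm{Gal}(L/K)$ is not uniform. This includes the cyclotomic fields of conductor $4\ell^k$ for every prime $\ell$.

(3) The same holds if $p\geq5$ and $K$ is the normal closure of a complex cubic field whose class group has $p$-rank at most 2.

## 2. Involutions with Small Centralizer.

Let $c$ be an automorphism of a pro-$p$ group $G$ with $c^2=1$. Every $g\in G$ can be written as
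$$g=hq,\qquad c(h)=h,\quad c(q)=q^{-1}.\tag{3}$$
Indeed, take $q$ to be the unique square root of $c(g)^{-1}g$.

The next proof uses Gelfand's anti-involution argument, familiar from the Hecke algebras of symmetric spaces.

**Proposition 1.** Let $G$ be an infinite, finitely generated pro-$p$ group with an automorphism $c$ such that $c^2=1$ and $H=C_G(c)$ is nilpotent. Then $G$ has a finite-dimensional representation over a local field with infinite image.

*Proof.* We may assume that $G$ does not map onto $\mathbf Z_p$, so that every $\gamma_i(G)$ is open.

Let $\Omega=\mathbf F_p[[G\rtimes\langle c\rangle]]$, where $\langle c\rangle$ has order 2, and put $e=(1+c)/2$. Let $J$ be the closed ideal generated by the $g-1$ with $g\in G$. Its closed powers $J^n$ are open and form a base of neighborhoods of $0$. Let $\mathfrak a$ be the common annihilator of the modules $N/\Phi(N)$, where $N$ runs over the open, normal, $c$-invariant subgroups of $G$.

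*Step 1: the case where $\mathfrak a$ is open.* Choose $t\geq1$ with $J^t\subseteq\mathfrak a$. Put $N=\gamma_{t+1}(G)$ and $Y=[N,G,\dots,G]$, with $t$ copies of $G$. Then $Y\leq\Phi(N)=N^p[N,N]$, while $[N,N]\leq[Y,G]$ by the three subgroup lemma. So $Y\leq N^p[Y,G]$, which in a pro-$p$ group implies $Y\leq N^p$.

Hence $[N,N]\leq N^p$, that is, $N$ is powerful. Therefore $G$ has finite rank and is linear over $\mathbf Z_p$ [6, Theorems 3.13 and 7.19].

*Step 2: a just-infinite algebra.* From now on suppose that $\mathfrak a$ is not open. If the closure of the union of a chain of closed ideals contains $J^n$, then $J^n\subseteq\mathfrak b+J^{n+1}$ for some member $\mathfrak b$ of the chain. Iterating gives $J^n\subseteq\mathfrak b$. By Zorn's lemma, therefore, $\mathfrak a$ lies in an ideal $\mathfrak p$ that is maximal among the closed ideals which are not open.

The ring $B=\Omega/\mathfrak p$ is infinite, so the image of $G$ in $B$ is infinite. Every nonzero closed ideal of $B$ contains the image of a power of $J$, and none of these images is zero. Hence $B$ is a prime ring.

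*Step 3: an invariant element.* We have $e\neq0$ in $B$. Otherwise $c=-1$ would be central, and by (3) the groups $G$ and $H$ would have the same image. That image would be nilpotent and hence finite.

Choose $s$ with $\gamma_{s+1}(H)=1$. By (3), $e(N/\Phi(N))$ is the image of $H\cap N$. So a product
$$w_0=(h_1-1)\cdots(h_j-1)e\qquad(h_i\in H)$$
lies in $\mathfrak a$ when $j\geq s$. Choose one that is nonzero in $B$, with $j\geq0$ as large as possible.

Let $x\mapsto x^*$ be the anti-involution of $\Omega$ that inverts group elements. Since $e$ commutes with $H$, the element $w_0^*$ is a product of the same form and length. One of $w_0\pm w_0^*$ is nonzero in $B$. Call it $w$, so that $w^*=\epsilon w$ with $\epsilon=\pm1$. By the maximality of $j$, we have in $B$
$$hw=wh=cw=wc=w\qquad(h\in H).$$

*Step 4: commutativity.* For $g=hq$ as in (3), we compute in $B$ that
$$wgw=wqw=wcqcw=wq^{-1}w=wg^{-1}w.$$
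The equality of the two ends also holds with $gc$ in place of $g$. By linearity and continuity, $wxw=wx^*w$ in $B$ for all $x\in\Omega$. Consequently
$$wxwyw=w(xwy)^*w=\epsilon\,wy^*wx^*w=\epsilon\,wywxw.\tag{4}$$

Applying (4) once, with $ywz$ in place of $y$, gives $wxwywzw=\epsilon\,wywzwxw$. Applying it twice gives the same equation without $\epsilon$. Since $B$ is prime, $wBwBwBw\neq0$, and so $\epsilon=1$.

*Step 5: the representation.* As $B$ is prime, there is an $x\in J$ with $a=wxw\neq0$ in $B$. Consider the closed left ideal $W=Bw$ and its $B$-linear endomorphism $T:m\mapsto mxw$. Since $T^nW$ lies in the image of $J^n$, this makes $W$ a profinite $\mathbf F_p[[T]]$-module.

For $b,b'\in B$, equation (4) gives
$$ba\cdot b'w=bwb'wxw\in TW.$$
So the cyclic $B$-module $W/TW$ is killed by the closed ideal generated by $a$. That ideal is open, so $W/TW$ is finite. By Nakayama's lemma, $W$ is finitely generated over $\mathbf F_p[[T]]$.

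In a prime ring, every nonzero left ideal is a faithful module. Since $B$ is infinite, it has no nonzero finite left ideal. Hence the torsion submodule of $W$ vanishes, and $B$ embeds continuously in a matrix ring over $\mathbf F_p[[T]]$. The image of $G$ is infinite. ∎

**Proposition 2.** Let $\Gamma$ be a profinite group with an open, normal, FAb pro-$p$ subgroup $G$. Suppose that $G$ has a finite-dimensional representation over a local field with infinite image. Let $\mathcal C\subseteq\Gamma$ be a nonempty set of elements $c$ such that $c^2=1$ and $C_G(c)$ is solvable. Then there are a local field $E$, an integer $d\geq1$ and a homomorphism
$$\theta:\Gamma\to PGL_2(E)^d\rtimes S_d$$
with the following properties.

(i) $\Gamma$ permutes the $d$ factors transitively, and the Zariski closure of $\theta(\Gamma)$ contains $PGL_2^d$.

(ii) For each $c\in\mathcal C$, the element $\theta(c)$ lies in $PGL_2(E)^d$ and has no trivial coordinate.

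*Proof.* Induce the representation to $\Gamma$. Let $\mathbf G$ be the Zariski closure of the image, over an algebraic closure of the coefficient field. Since $G$ is FAb, $\mathbf G^0$ is not solvable. Let $\mathbf S$ be the product of one $\Gamma$-orbit of simple factors of the adjoint semisimple quotient of $\mathbf G^0$.

Conjugation gives $\theta:\Gamma\to\mathrm{Aut}(\mathbf S)$. Everything is defined, and $\mathbf S$ is split, over some local field $E$. Choose $U\leq G$, open and normal in $\Gamma$, that maps into $\mathbf G^0$. Then $\theta(U)$ is Zariski dense in $\mathbf S$.

Fix $c\in\mathcal C$. Let $\mathbf H\subseteq\mathbf S^c$ be the Zariski closure of $\theta(C_U(c))$, which is solvable. Let $\mathbf Y$ be the closure of $\{y\,c(y)^{-1}:y\in\mathbf S\}$, which has dimension $\dim\mathbf S-\dim\mathbf S^c$.

In (3) we have $q=y\,c(y)^{-1}$ with $y=q^{1/2}$. So $\theta(U)\subseteq\mathbf H\mathbf Y$, and density gives $\dim\mathbf H\geq\dim\mathbf S^c$. Thus $(\mathbf S^c)^0$ is solvable. In particular, $c$ does not interchange two simple factors.

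Now consider one simple factor. As the characteristic is not 2, $c$ is a semisimple automorphism of it. By Steinberg [17, §§7–9], $c$ stabilizes a Borel subgroup, and the identity component of its fixed group is reductive. This component is therefore a torus.

It follows that $c$ has only finitely many fixed points on the unipotent radical $\mathbf N$ of that Borel subgroup. The elements $y\,c(y)^{-1}$ with $y\in\mathbf N$ are then dense in $\mathbf N$, so $c$ inverts $\mathbf N$. Hence $\mathbf N$ is abelian, the factor is $PGL_2$, and $c$ acts nontrivially on it. Finally, $\mathrm{Aut}(PGL_2^d)=PGL_2^d\rtimes S_d$. ∎

In this situation $\Gamma$ acts on $V=\mathfrak{sl}_2(E)^d$, the Lie algebra of $PGL_2^d$. By (i), the action is irreducible. We identify $\mu_{p-1}\subset\mathbf Z_p^\times$ with its images in $\mathbf F_p$ and in $E$.

**Lemma 3.** Let $\Delta\leq\Gamma$ be a finite subgroup of order prime to $p$. If a character $\psi:\Delta\to\mu_{p-1}$ is a constituent of $V$, then it occurs in $G$.

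*Proof.* Regard $\theta$ as a representation on $V$. Let $R$ be the endomorphism ring of a $\Gamma$-stable lattice, and let $\pi$ be a uniformizer of $E$. For $j\geq1$ put
$$N_j=\{g\in G:\theta(g)\in1+\pi^jR\}.$$
The map $g\mapsto\pi^{-j}(\theta(g)-1)$ embeds $N_j/N_{2j}$ in $R/\pi^jR$, compatibly with the conjugation action of $\Gamma$. Suppose that $\psi$ does not occur in $G$. Then its idempotent $e_\psi\in\mathbf Z_p[\Delta]$ kills every $N_j/N_{2j}$.

Since $\theta(G)$ is infinite, there are elements $g_j\in N_j\setminus N_{j+1}$ for infinitely many $j$. A subsequence of the $X_j=\pi^{-j}(\theta(g_j)-1)$ converges to some $X\in R\setminus\pi R$. We have $e_\psi\gamma X=0$ for all $\gamma\in\Gamma$.

If a polynomial $f$ vanishes on $PGL_2^d\rtimes S_d\subset GL(V)$, then
$$0=f(1+\pi^jX_j)=\pi^j\,df_1(X_j)+O(\pi^{2j}).$$
So $df_1(X)=0$, and $X$ lies in the Lie algebra $\mathrm{ad}\,V\cong V$. By irreducibility, the $\gamma X$ span this space. Hence $e_\psi V=0$. ∎

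## 3. Reduction to Weight One.

We use the following case of [3, Corollary 3]. The adequacy hypothesis made there, and the extra condition for $p=5$, are automatic for an absolutely irreducible group of order prime to $p$.

**Theorem.** (Allen, Calegari) Let $F_1$ be totally real, and let $R$ be a complete Noetherian local ring with finite residue field of characteristic $p$. Let $r:G_{F_1}\to GL_2(R)$ be a representation. Suppose that its reduction $\bar r$ is totally odd, has image of order prime to $p$, and is absolutely irreducible on $G_{F_1(\zeta_p)}$. If the field cut out by $r$ is unramified over the field cut out by $\bar r$, then $r$ has finite image.

**Lemma 4.** Let $F_1$ be a number field, $E$ a local field, and $\rho:G_{F_1}\to PGL_2(E)$ a homomorphism. After enlarging $E$ and conjugating, $\rho$ lifts to a representation $r:G_{F_1}\to GL_2(\mathcal O_E)$ whose image meets the scalars in a finite 2-group.

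*Proof.* After adjoining finitely many square roots to $E$, we may assume that $\rho$ takes values in $SL_2(E)/\{\pm1\}$. By Tate's theorem, $H^2(G_{F_1},\mathbf Q/\mathbf Z)=0$ [16, §6]. So the obstruction in $H^2(G_{F_1},\mathbf Z/2)$ dies in $H^2(G_{F_1},\mathbf Z/2^a)$ for some $a$. After adjoining $\mu_{2^a}$, we obtain a lift to $\mu_{2^a}SL_2(E)$. Its image is compact and so stabilizes a lattice. ∎

The next lemma is the reason that no condition involving $\zeta_p$ is needed when $F=\mathbf Q$.

**Lemma 5.** Let $M\subseteq\mathbf Q(\zeta_p)$ have degree $n=2^s\geq2$. Then some faithful character of $\mathrm{Gal}(M/\mathbf Q)$ does not occur in $A(M)$.

*Proof.* Suppose that all $n/2$ faithful characters occur. They are the characters taking the value $-1$ on the involution $\iota$ of $\mathrm{Gal}(M/\mathbf Q)$.

First let $M$ be imaginary, so that $p^{n/2}$ divides the relative class number $h^-(M)$. The Teichmüller character does not occur in $A(\mathbf Q(\zeta_p))$ [18, Proposition 6.16]. Hence $M\neq\mathbf Q(\zeta_p)$, and the only roots of unity in $M$ are $\pm1$. For an odd character $\chi$ of conductor $p$,
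$$|B_{1,\chi}|\leq\frac1p\sum_{0<a<p/2}(p-2a)<\frac p4.$$
The class number formula [18, Theorem 4.17] now gives
$$h^-(M)\leq4\prod_{\chi\ \mathrm{odd}}\tfrac12|B_{1,\chi}|<4(p/8)^{n/2}<p^{n/2},$$
a contradiction.

Now let $M$ be real, and write $\zeta=\zeta_p$. Choose $a$ such that $\zeta\mapsto\zeta^a$ induces $\iota$, and put
$$\xi=\frac{\zeta^a-\zeta^{-a}}{\zeta-\zeta^{-1}},\qquad v=N_{\mathbf Q(\zeta)^+/M}(\xi),\qquad\lambda=N_{\mathbf Q(\zeta)/M}(\zeta-\zeta^{-1}).$$
Then $v^2=\iota(\lambda)/\lambda$, so $v\,\iota(v)=\pm1$. Also $v\neq\pm1$, because $\lambda$ generates the totally ramified prime of $M$ and so lies in no proper subfield.

Let $\mathcal E$ be the unit group of $\mathbf Q(\zeta)^+$ and $\mathcal E_0$ its group of cyclotomic units, both tensored with $\mathbf Z_p$. For an even character $\psi\neq1$, the module $e_\psi\mathcal E$ is free of rank one. By Mazur and Wiles [12] (see also [18, Ch. 15]), the index $[e_\psi\mathcal E:e_\psi\mathcal E_0]$ is the order of the $\psi$-part of the $p$-class group.

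The cyclotomic unit $v$ has nontrivial components only at faithful characters of $\mathrm{Gal}(M/\mathbf Q)$. For these the index is divisible by $p$, by our assumption and (1). Hence $v=u^p$ for a totally real unit $u\neq\pm1$.

Let $\mathrm{ht}$ denote the absolute logarithmic height. The number $\xi$ is a quotient of two algebraic integers whose conjugates have absolute value at most 2, so $\mathrm{ht}(\xi)\leq\log2$. Therefore
$$\mathrm{ht}(u)\leq\frac1p\cdot\frac{p-1}{2n}\log2<\frac{\log2}{4}<0.18.$$
But Schinzel [15] showed that a totally real unit other than $\pm1$ has height at least $\frac12\log\frac{1+\sqrt5}{2}>0.24$. ∎

*Proof of Theorem 2.* Suppose that $G$ is self-similar. It has a representation over a local field with infinite image, either by Proposition 1 or because it has finite rank. Apply Proposition 2 with $\mathcal C$ the set of all complex conjugations in $\Gamma$.

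Let $\Gamma_1$ be the stabilizer of the first factor and $F_1$ its fixed field. Let $\rho:\Gamma_1\to PGL_2(E)$ be the action on that factor. By (i), $\rho$ has infinite image. By (ii), $F_1$ is totally real and $\rho$ is nontrivial on every complex conjugation.

Let $V_1=\mathfrak{sl}_2(E)$ be the first summand of $V$, and put
$$K_0=K\cap F(\zeta_p),\qquad\Delta_1=\Delta\cap\Gamma_1,\qquad\Delta_0=\Delta_1\cap\mathrm{Gal}(L/K_0).$$
We claim that $V_1^{\Delta_0}=0$.

The $\Delta$-module $V$ contains $\mathrm{Ind}_{\Delta_1}^{\Delta}V_1$. By Frobenius reciprocity and Lemmas 3 and 1, any character $\psi:\Delta\to\mu_{p-1}$ whose restriction to $\Delta_1$ is a constituent of $V_1$ occurs in $A(K)$. Taking $\psi=1$ shows that $V_1^{\Delta_1}=0$. So $\rho(\Delta_1)$, which has order prime to $p$, fixes no line in $E^2$.

Suppose that $V_1^{\Delta_0}\neq0$. The group $\Delta_1/\Delta_0$ embeds in $\mathrm{Gal}(K_0/F)$, which is cyclic of order dividing $p-1$. So it has an eigenvector $v\in V_1^{\Delta_0}$, with character $\eta\neq1$. The kernel of the matrix $v$ is stable under $\rho(\Delta_1)$, so $v$ is invertible. Taking determinants gives $\eta^2=1$.

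Thus $[K_0:F]$ is even, and by hypothesis $F=\mathbf Q$. Extend $\eta$ to a character $\psi$ of $\mathrm{Gal}(K_0/\mathbf Q)$. Every odd power of $\psi$ also extends $\eta$. We may therefore take $\psi$ to have 2-power order, and all its odd powers occur in $A(K)$. By (1), this contradicts Lemma 5 for the field cut out by $\psi$. The claim follows.

Now let $r:G_{F_1}\to GL_2(\mathcal O_E)$ be a lift of $\rho$ as in Lemma 4. We check the hypotheses of the theorem of Allen and Calegari.

Each complex conjugation maps to a nonscalar involution, so $\bar r$ is totally odd.

Since $L/K$ is pro-$p$, we have $L\cap F(\zeta_p)=K_0$. So the image of $G_{F_1(\zeta_p)}$ in $\Gamma$ contains $\Delta_0$. Thus $r(G_{F_1(\zeta_p)})$ contains a finite group of order prime to $p$ with projective image $\rho(\Delta_0)$. By the claim, this group has no nonzero invariants in $\mathfrak{sl}_2(E)$, and hence none in $\mathfrak{sl}_2$ over the residue field. Its reduction is therefore absolutely irreducible.

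The image of $r$ is a central extension of $\rho(\Gamma_1)$ by a finite 2-group, so it has a normal Sylow pro-$p$ subgroup. The irreducible representation $\bar r$ kills this subgroup. Hence $\bar r$ has image of order prime to $p$.

Finally, since $L/K$ is unramified, every inertia group has finite image of order prime to $p$ under $\rho$, and hence under $r$. Reduction is injective on such a group. So the field cut out by $r$ is unramified over the field cut out by $\bar r$.

It follows that $r$ has finite image, whereas $\rho$ does not. This is a contradiction. ∎

## 4. Complements.

Luo [11, Theorem 1.2] has proved that, for $p\geq5$, an odd, finitely ramified representation $G_{\mathbf Q}\to GL_2(\mathcal O_E)$ with finite inertia at $p$ has finite image. No residual hypothesis is needed. This lets us remove the condition on the degree in one case.

**Theorem 3.** Let $p\geq5$, and let $K/\mathbf Q$ be a Galois extension of any degree, with a complex conjugation $c$. Suppose that the $p$-class group of $K^{\langle c\rangle}$ is cyclic. Then no everywhere unramified extension $L/K$, with $L$ Galois over $\mathbf Q$, has uniform Galois group.

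*Proof.* Suppose that $G=\mathrm{Gal}(L/K)$ is uniform, with Lie algebra $\mathfrak g$. Inequality (2) uses only that $c$ has order prime to $p$, so $\dim\mathfrak g^c\leq1$. Apply Proposition 2 to $\mathrm{Gal}(L/\mathbf Q)$ and its complex conjugations, starting from a faithful $p$-adic representation of $G$.

The derivative $\mathfrak g\otimes E\to V$ of $\theta$ is nonzero and equivariant, hence surjective. So $d=\dim V^c\leq1$, and $\theta$ is a projective representation of $G_{\mathbf Q}$.

Its lift $r$ from Lemma 4 is odd and has infinite image. Choose a finite extension of $K$ over which $r$ has pro-$p$ image. That image embeds in $PGL_2(E)$, so $r$ is unramified over this extension. Thus $r$ is finitely ramified and has finite inertia at $p$, contradicting Luo's theorem. ∎

Wingberg [19] showed that if $K$ is a CM field containing $\zeta_p$ and $\dim A(K^+)\neq1$, then its $p$-class tower group cannot be both infinite and powerful. Such a group would be uniform modulo its torsion subgroup [6, Theorem 4.20]. So Theorem 3 supplies the excluded case when $K$ is Galois over $\mathbf Q$ and $p\geq5$.

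One would like the conclusion of Theorem 1 for every Galois extension $K/F$ of degree prime to $p$ with $p\nmid h(F)$. We have not proved this. The bound 2 is as far as the present method goes: the subgroup of $SO_3(\mathbf Z_p)$ in the introduction, if realized over a real biquadratic field, would require only three characters in the class group. It would give an *even* two-dimensional representation, about which the theorems used here say nothing.

We have also not removed the finite rank assumption from part (b). That would follow from Proposition 1 with "solvable" in place of "nilpotent", together with the solvability of $C_G(c)$.
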